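\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs,algorithm,cite}
\usepackage[small,bf]{caption}
\usepackage{sectsty}
\allsectionsfont{\sffamily}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\define}{\triangleq}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Dl}{\Delta_\lambda}
\newcommand{\Du}{\underline{\Delta}_\lambda}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bphi}{\bm{\phi}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
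\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}

\title{\LARGE\bfseries A Short Energy Proof for Compressed Exact Diffusion
with Error Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit nonconvex stochastic optimization by $N$ networked agents whose
messages pass through biased $\delta$-contractive compressors. Alghunaim and
Yuan showed that their method CED-EF attains linear speedup in this setting. We
give a short, self-contained proof of their theorem under weaker parameter
conditions. Along each eigenvector of the mixing matrix, the disagreement
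follows a two-dimensional recursion that contracts an explicit quadratic form
by an exact factor. Summing over time leaves a few linear inequalities between
norms, and these are closed by substitution. The same computation proves their
Polyak--\L{}ojasiewicz (P\L) theorem. It also removes the spectral gap $\Dl$
from the condition on the primal mixing weight. As a result, the transient time
improves from $\cO(N^3/(\delta^4\Dl^4))$ to $\cO(N^3/(\delta^4\Dl^2))$ for
nonconvex costs, and from $\widetilde\cO(N/(\delta^2\Dl^2))$ to
$\widetilde\cO(N/(\delta^2\Dl))$ under the P\L\ condition.
\end{abstract}

\section{Introduction}

\subsection{Problem setup}
A network of $N\ge2$ agents seeks to solve
\begin{equation}\label{problem}
\min_{x\in\real^n}\ f(x)\define\frac1N\sum_{i=1}^N f_i(x),
\qquad f_i(x)\define\Ex_{\xi_i}[F_i(x;\xi_i)].
\end{equation}
Agent $i$ can sample gradients of its own cost $f_i$ and can send compressed
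vectors to its neighbors. The costs may be nonconvex and may differ arbitrarily
from one another. A method has \emph{linear speedup} if the leading term of its
rate is that of stochastic gradient descent with batch size $N$. Its
\emph{transient time} is the number of iterations after which that term
dominates.

Our subject is the CED-EF method of Alghunaim and Yuan \cite{cedef}, and our aim
is a simpler proof of its main convergence theorem. We leave the algorithm
unchanged and refer to \cite{cedef} for experiments.

\subsection{Related work}
Exact diffusion (ED) \cite{ed}, also studied as NIDS \cite{nids} and D$^2$
\cite{d2}, uses a dual variable to cancel the effect of heterogeneous costs. The
work \cite{suda} proves the transient times $\cO(N^3/\Dl^2)$ and
$\widetilde\cO(N/\Dl)$ for uncompressed ED in the nonconvex and P\L\ settings.
Among compressed methods, CEDAS \cite{cedas} builds on ED and is analyzed for
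unbiased compressors, while MoTEF \cite{motef} allows biased compressors and
sends two vectors per iteration. CED-EF allows biased compressors and sends one.
Its damped error feedback has the form used in EControl \cite{econtrol}.

The work \cite{cedef} contains the only earlier proof for CED-EF that we know
of. It diagonalizes the disagreement recursion over the complex numbers and
bounds blocks of the eigenvector matrix and its inverse. It then derives three
coupled one-step inequalities, combines them in a Lyapunov function with two
tuned weights, and reduces about a dozen resulting constraints to a final list.

Several of our ingredients are borrowed. The error-corrected iterate is taken
from \cite{cedef} and goes back to analyses of error feedback such as
\cite{memory}. Our dual variable is the compressed analogue of the one in the
first transformation of \cite{suda}; a similar gradient shift appears in
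\cite{cedef}. The descent lemma is standard. Time-summed estimates for
individual eigenvalues appear in \cite{d2,dcd}. Closing a loop of norm
inequalities is the small-gain method \cite{dv}, which \cite{diging} applies to
decentralized optimization with exponentially weighted norms. The energy
identity is an instance of Abel's formula for the Casoratian \cite{elaydi}, and
the stepsize balancing in Corollary~\ref{cor:rate} follows \cite{unified}.

\subsection{Contributions}
\begin{enumerate}
\item {\bfseries\small A short proof.}
We prove the nonconvex theorem of \cite{cedef} over its whole parameter range,
with the same dependence on every parameter (Theorem~\ref{thm:ncvx} and
Remark~\ref{rem:recover}). A $2\times2$ determinant replaces the complex change
of basis, and the triangle inequality replaces the tuning of a joint Lyapunov
function. The parameters enter through $\nu>0$ and two smallness conditions.
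The proof invokes no result from the papers above.

\item {\bfseries\small P\L\ convergence from the same argument.}
Discounting the time sums gives the P\L\ theorem of \cite{cedef} with no further
estimates (Theorem~\ref{thm:pl}).

\item {\bfseries\small Better network dependence.}
All parameters except the gradient stepsize can be chosen without knowing the
network. With such a choice, the transient times depend on $\Dl$ as they do for
uncompressed ED (Table~\ref{tab}).
\end{enumerate}

\section{Studied algorithm}

\subsection{Network combination matrix}
Communication is described by a matrix $W=[w_{ij}]\in\real^{N\times N}$. The
entry $w_{ij}$ vanishes unless $j=i$ or $j$ is a neighbor of $i$.

\subsection{CED-EF}
Algorithm~\ref{alg} restates the method of \cite{cedef} with the common
initialization used in its theorems. The map $\cC_i$ is the compressor of agent
$i$.

\begin{algorithm}[h]
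\caption{\sc\small CED-EF at agent $i$ \cite{cedef}}\label{alg}
\textbf{given} $\alpha,\beta,\theta>0$ and $\gamma,\eta\in(0,1]$, set
$\phi_i^0=\psi_i^0=x_i^0=x^0$ and $y_i^0=e_i^0=0$. For $k=0,1,\dots$:
\begin{enumerate}
\item Form $s_i^k=x_i^k-\alpha\nabla F_i(x_i^k;\xi_i^k)-y_i^k-\phi_i^k$ and
$q_i^k=\cC_i(s_i^k+\eta e_i^k)$.
\item Exchange $q_i^k$ with the neighbors and form $m_i^k=\sum_jw_{ij}q_j^k$.
\item Set
\begin{gather*}
e_i^{k+1}=e_i^k+s_i^k-q_i^k,\qquad
\phi_i^{k+1}=\phi_i^k+\beta q_i^k,\qquad
\psi_i^{k+1}=\psi_i^k+\beta m_i^k,\\
x_i^{k+1}=(1-\gamma)\phi_i^{k+1}+\gamma\psi_i^{k+1},\qquad
y_i^{k+1}=y_i^k+\gamma(\phi_i^k-\psi_i^k)+\gamma\theta(q_i^k-m_i^k).
\end{gather*}
\end{enumerate}
\end{algorithm}

\section{Convergence result}

\subsection{Main assumptions}
The assumptions are those of \cite{cedef}. Let $\cF^k$ be the $\sigma$-field
generated by all randomness used before iteration $k$.

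\begin{assumption}[\sc\small Weight matrix]\label{as:W}
$W$ is a symmetric, primitive, doubly stochastic matrix with nonnegative
entries.
\end{assumption}
\noindent Its eigenvalues therefore satisfy
$1=\lambda_1>\lambda_2\ge\dots\ge\lambda_N>-1$. We write
$\Dl\define1-\lambda_2$ and $\Du\define1-\lambda_N$, so that $0<\Dl\le\Du<2$.

\begin{assumption}[\sc\small Costs]\label{as:f}
Every $\nabla f_i$ is $L$-Lipschitz, and $f^\star\define\inf f$ is finite.
\end{assumption}

\begin{assumption}[\sc\small Gradient noise]\label{as:noise}
Given $\cF^k$, the errors
$v_i^k\define\nabla F_i(x_i^k;\xi_i^k)-\nabla f_i(x_i^k)$ are independent across
agents, have mean zero, and have second moment at most $\sigma^2$.
\end{assumption}

\begin{assumption}[\sc\small Compression]\label{as:C}
For some $\delta\in(0,1]$, we have
$\Ex\|\cC_i(x)-x\|^2\le(1-\delta)\|x\|^2$ for all $i$ and $x$. The randomness of
the compressors at iteration $k$ is independent of the past and of the current
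samples.
\end{assumption}

\subsection{General nonconvex results}
We use the notation
\[
\tau\define\alpha\beta,\quad
\tilde f\define f-f^\star,\quad
\bar u^k\define\frac1N\sum_{i=1}^N(\phi_i^k+\beta e_i^k),\quad
\varsigma_0^2\define\frac1N\sum_{i=1}^N\|\nabla f_i(x^0)-\nabla f(x^0)\|^2 .
\]
The point $\bar u^k$ is called $\bar\phi_e^k$ in \cite{cedef}. The symbol
$\lesssim$ hides absolute constants only. Our conditions on the parameters are
\begin{equation}\label{cond}
\nu\define1-\frac{(\beta+\theta)^2\gamma\Du}{4\beta}>0,\qquad
\epsilon_1\define\frac{\tau L}{\sqrt\nu\,\theta\gamma\Dl}\le\frac1{40},\qquad
\epsilon_2\define\frac{\beta\sqrt{1-\delta}}{\sqrt\nu\,\theta\eta\delta}
\le\frac1{72}.
\end{equation}

\begin{theorem}[\sc\small Nonconvex convergence]\label{thm:ncvx}
Under Assumptions \ref{as:W}--\ref{as:C} and \eqref{cond},
Algorithm~\ref{alg} satisfies, for every $K\ge1$,
\begin{equation}\label{main}
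\frac1K\sum_{k=0}^{K-1}\Ex\|\nabla f(\bar u^k)\|^2
\lesssim\frac{\tilde f(x^0)}{\tau K}+\tau\Psi_1
+\tau^2\Big(\Psi_2+\frac{\widetilde\Psi_2}{K}\Big)+\tau^4\Psi_3,
\end{equation}
where
\begin{equation}\label{Psi}
\begin{aligned}
\Psi_1&\define\frac{L\sigma^2}{N},&
\Psi_2&\define L^2\sigma^2\Big[\frac1{\nu\theta\gamma\Dl}
+\frac{\epsilon_2^2}{\beta\gamma\Dl}\Big],\\
\widetilde\Psi_2&\define\frac{L^2\varsigma_0^2}{\nu\theta\beta\gamma^2\Dl^2},&
\Psi_3&\define\frac{L^4\sigma^2}{N\nu\theta^2\beta\gamma^3\Dl^3}.
\end{aligned}
\end{equation}
\end{theorem}
\noindent The proof is in Appendix~\ref{app:ncvx}.

\begin{remark}[\sc\small The original statement]\label{rem:recover}
Theorem~1 of \cite{cedef} asserts \eqref{main} with the same $\Psi_1$,
$\widetilde\Psi_2$, $\Psi_3$, and with $\Psi_2$ replaced by
\begin{equation}\label{oldPsi}
L^2\sigma^2\Big[\frac1{\nu\theta\gamma\Dl}+\frac{1-\delta}{\eta^2\delta^2}
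+\frac1{\beta\gamma\Du}\Big].
\end{equation}
In our notation, its hypotheses on the parameters are
$\gamma,\eta\in(0,1]$ and
\[
\nu>0,\quad \epsilon_1\le\frac1{40},\quad
\epsilon_2\le\frac{\Dl}{832\sqrt3\,\Du},\quad \beta\le\theta,\quad
\tau^4\le\frac{\nu\beta\theta^2\gamma^3\Dl^3}{2560L^4}.
\]
The first three imply \eqref{cond}. The third also gives
$\epsilon_2^2/\Dl\le\Dl/\Du^2\le1/\Du$, so $\Psi_2$ is at most \eqref{oldPsi}.
Theorem~\ref{thm:ncvx} thus contains that theorem, and with it the rates that
\cite{cedef} derives from it.
\end{remark}

The bound on $\epsilon_2$ in \eqref{cond} has no factor $\Dl/\Du$. This permits
the choice
\begin{equation}\label{choice}
\theta=\eta=1,\qquad \beta=\gamma=\frac{\delta}{120},\qquad
\tau\le\bar\tau\define\frac{\delta\Dl}{7000L}.
\end{equation}

\begin{corollary}[\sc\small Convergence rate]\label{cor:rate}
Let Assumptions \ref{as:W}--\ref{as:C} hold, and let $F_0>0$ be an upper bound
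on $\tilde f(x^0)$. For every $K\ge1$, the parameters \eqref{choice} with a
suitable $\tau$ give
\begin{equation}\label{rate}
\frac1K\sum_{k=0}^{K-1}\Ex\|\nabla f(\bar u^k)\|^2
\lesssim\sqrt{\frac{LF_0\sigma^2}{NK}}
+\Big(\frac{LF_0\sigma}{\delta\sqrt{\Dl}\,K}\Big)^{2/3}
+\frac{(LF_0\varsigma_0)^{2/3}}{\delta\Dl^{2/3}K}
+\frac{LF_0}{\delta\Dl K}.
\end{equation}
For fixed $L,F_0,\varsigma_0$ and $\sigma>0$, the transient time is
$\cO(N^3/(\delta^4\Dl^2))$.
\end{corollary}

\subsection{P\L\ condition result}

\begin{assumption}[\sc\small P\L\ condition]\label{as:PL}
There is $\mu\in(0,L]$ such that $\|\nabla f(x)\|^2\ge2\mu\tilde f(x)$ for all
$x$.
\end{assumption}

\begin{theorem}[\sc\small P\L\ convergence]\label{thm:pl}
Under Assumptions \ref{as:W}--\ref{as:PL}, \eqref{cond}, and
$\mu\tau\le\eta\delta/4$, there is an absolute constant $C$ such that, for every
$K\ge1$,
\begin{equation}\label{mainPL}
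\Ex\tilde f(\bar u^K)\le
e^{-\mu\tau K/2}\big(\tilde f(x^0)+C\tau^3\widetilde\Psi_2\big)
+\frac C\mu\big(\tau\Psi_1+\tau^2\Psi_2+\tau^4\Psi_3\big).
\end{equation}
\end{theorem}
\noindent The proof is in Appendix~\ref{app:pl}.

\begin{corollary}[\sc\small P\L\ rate]\label{cor:pl}
Let Assumptions \ref{as:W}--\ref{as:PL} hold, and let $K$ be large enough that
$\tau\define4\ln(NK)/(\mu K)$ is at most $\bar\tau$. Then the parameters
\eqref{choice} give
\begin{equation}\label{ratePL}
\Ex\tilde f(\bar u^K)\lesssim\frac{L\sigma^2\ln(NK)}{\mu^2NK}
+\frac{L^2\sigma^2\ln^2(NK)}{\mu^3\delta^2\Dl K^2}
+\frac{\tilde f(x^0)+\varsigma_0^2/L}{N^2K^2}.
\end{equation}
For fixed $L,\mu,\tilde f(x^0),\varsigma_0$ and $\sigma>0$, the transient time
is $\widetilde\cO(N/(\delta^2\Dl))$.
\end{corollary}

\begin{remark}[\sc\small The original P\L\ statement]
The hypotheses of Theorem~2 of \cite{cedef} include
\[
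\nu\ge\frac12,\qquad
\tau\le\min\Big\{\frac{\theta\gamma\Dl}{128L},\frac{\eta\delta}{4\mu}\Big\},
\qquad
\beta\sqrt{1-\delta}\le\frac{\theta\eta\delta\Dl}{8192\,\Du}.
\]
These imply our hypotheses and $\epsilon_2\le\Dl/\Du$, so $\Psi_2$ is again at
most \eqref{oldPsi}. Its conclusion follows from \eqref{mainPL} on bounding one
factor of $\tau$ in $\tau^3\widetilde\Psi_2$ by the largest admissible stepsize.
\end{remark}

\begin{table}[h]
\centering
\caption{Transient times for $\Du=\Theta(1)$, up to logarithms and fixed problem
constants. The MoTEF and CEDAS rows are as reported in \cite{cedef}. For CEDAS,
$C_q$ is the variance parameter of an unbiased compressor, and the last entry
assumes strong convexity.}\label{tab}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llcc}
\toprule
\textbf{Method}&\textbf{Compression}&\textbf{Nonconvex}&\textbf{P\L}\\
\midrule
ED \cite{suda}&none&$N^3/\Dl^2$&$N/\Dl$\\
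MoTEF \cite{motef}&contractive&$N^3/(\delta^4\Dl^{10})$&$N/(\delta^2\Dl^5)$\\
CEDAS \cite{cedas}&unbiased&$N^3C_q^6/\Dl^4$&$NC_q^3/\Dl^2$\\
CED-EF \cite{cedef}&contractive&$N^3/(\delta^4\Dl^4)$&$N/(\delta^2\Dl^2)$\\
CED-EF \textbf{[this analysis]}&contractive&$N^3/(\delta^4\Dl^2)$&
$N/(\delta^2\Dl)$\\
\bottomrule
\end{tabular}
\end{table}

\appendix

\section{Convergence analysis preliminaries}

\subsection{CED-EF in compact form}
Bold letters stack the vectors of the $N$ agents. We use the normalized norm
$\|\bz\|^2\define\frac1N\sum_i\|z_i\|^2$ and write $\bar z$ for the average of
the $z_i$. A vector of $\real^n$ is identified with its $N$-fold copy, which has
the same norm. With $\tilde\bz\define\bz-\bar z$, we have
$\|\bz\|^2=\|\bar z\|^2+\|\tilde\bz\|^2$. Let $\nabla\bff(\bx)$ stack the
gradients $\nabla f_i(x_i)$, and let $\bg^k\define\nabla\bff(\bx^k)+\bv^k$.

Put $\bH\define\gamma(I_N-W)\otimes I_n$. This symmetric matrix annihilates
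copies, its range consists of vectors with zero average, and
$\|\bI-\bH\|\le1$. By induction $\psi_i^k=\sum_jw_{ij}\phi_j^k$, so
Algorithm~\ref{alg} reads
\begin{equation}\label{compact}
\begin{gathered}
\bx^k=(\bI-\bH)\bphi^k,\qquad \bs^k=-\bH\bphi^k-\by^k-\alpha\bg^k,\qquad
\be^{k+1}=\be^k+\bs^k-\bq^k,\\
\bphi^{k+1}=\bphi^k+\beta\bq^k,\qquad
\by^{k+1}=\by^k+\bH(\bphi^k+\theta\bq^k).
\end{gathered}
\end{equation}
Assumptions \ref{as:f}--\ref{as:C} and induction show that all these vectors
have finite second moments.

\subsection{Centroid and average deviation}
Define a corrected primal variable and a shifted dual variable,
\[
\bu^k\define\bphi^k+\beta\be^k,\qquad
\bp^k\define\beta\by^k-\theta\bH\bphi^k
+\tau\big(\nabla\bff(\bar u^k)-\nabla f(\bar u^k)\big),
\]
and two gradient differences,
\[
\bd^k\define\nabla\bff(\bx^k)-\nabla\bff(\bar u^k),\qquad
\br^k\define\nabla\bff(\bar u^{k+1})-\nabla\bff(\bar u^k).
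\]
Note that $\bp^k$ has zero average, $\tilde\bu^0=0$, and
$\|\bp^0\|=\tau\varsigma_0$.

\begin{lemma}[\sc\small Dynamics]\label{lem:dyn}
For all $k\ge0$,
\begin{align}
\bu^{k+1}-\bu^k&=\beta\bs^k
=-(\theta+\beta)\bH(\tilde\bu^k-\beta\be^k)-\bp^k
-\tau\big(\nabla f(\bar u^k)+\bd^k+\bv^k\big),\label{u}\\
\bp^{k+1}-\bp^k&=\beta\bH(\tilde\bu^k-\beta\be^k)+\tau\tilde\br^k,\label{p}\\
\bar u^{k+1}-\bar u^k&=-\tau\big(\nabla f(\bar u^k)+\bar d^k+\bar v^k\big).
\label{ubar}
\end{align}
\end{lemma}
\begin{proof}
We have $\bH\bphi^k=\bH(\tilde\bu^k-\beta\be^k)$. The message $\bq^k$ cancels in
the increments of both $\bphi+\beta\be$ and $\beta\by-\theta\bH\bphi$. By
\eqref{compact}, these increments are $\beta\bs^k$ and $\beta\bH\bphi^k$. The
second gives \eqref{p}. Expressing $\beta\by^k$ through $\bp^k$ in the formula
for $\beta\bs^k$ gives \eqref{u}, and averaging \eqref{u} gives \eqref{ubar}.
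\end{proof}

\section{Intermediate lemmas}

\subsection{Energy identity}
Fix an orthonormal eigenbasis of $\bH$ on the space of vectors with zero
average. Let $h_j\in[\gamma\Dl,\gamma\Du]$ be the eigenvalues, and let $z_{[j]}$
be the $j$th coordinate of $\tilde\bz$. Set
\[
a_j\define\theta h_j,\quad b_j\define\beta h_j,\quad c_j\define a_j+b_j,\quad
a\define\theta\gamma\Dl,\quad b\define\beta\gamma\Dl,\quad
\rho\define\frac\beta\theta=\frac{b_j}{a_j}.
\]
The pair $(a,b)$ is the smallest of the pairs $(a_j,b_j)$. By
\eqref{u}--\eqref{p}, the state $z_j^k\define(u_{[j]}^k,p_{[j]}^k)^{\mathsf T}$
obeys
\begin{equation}\label{mode}
z_j^{k+1}=M_jz_j^k-\tau v_{[j]}^k\begin{bmatrix}1\\0\end{bmatrix}+\zeta_j^k,
\end{equation}
where
\[
M_j\define\begin{bmatrix}1-c_j&-1\\b_j&1\end{bmatrix},\qquad
\zeta_j^k\define\beta e_{[j]}^k\begin{bmatrix}c_j\\-b_j\end{bmatrix}
-\tau d_{[j]}^k\begin{bmatrix}1\\0\end{bmatrix}
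+\tau r_{[j]}^k\begin{bmatrix}0\\1\end{bmatrix}.
\]

\begin{lemma}[\sc\small Energy of a mode]\label{lem:Q}
If $\nu>0$, the form $Q_j(u,p)\define b_ju^2+c_jup+p^2$ satisfies
\begin{gather}
Q_j(M_jz)=(1-a_j)Q_j(z),\label{Q1}\\
Q_j(1,0)=b_j,\qquad Q_j(0,1)=1,\qquad Q_j(c_j,-b_j)=b_j^2,\label{Q2}\\
Q_j(u,p)\ge\nu\max\{b_ju^2,\,(c_ju+p)^2\}.\label{Q3}
\end{gather}
Moreover,
\begin{equation}\label{size}
a_j<1,\qquad a_j\le c_j\le2\sqrt{b_j}\le4\rho .
\end{equation}
\end{lemma}
\begin{proof}
Since $Q_j(z)=\det[z,\,M_jz]$ and $\det M_j=1-a_j$, we get \eqref{Q1}. The
values \eqref{Q2} follow by substitution. The definition of $\nu$ gives
$c_j^2\le4(1-\nu)b_j$. With $m=c_ju+p$, \eqref{Q3} therefore follows from
\[
Q_j(u,p)=\Big(p+\frac{c_ju}2\Big)^2+\Big(b_j-\frac{c_j^2}4\Big)u^2
=b_j\Big(u-\frac{c_jm}{2b_j}\Big)^2+\Big(1-\frac{c_j^2}{4b_j}\Big)m^2 .
\]
Finally, $4a_jb_j\le c_j^2<4b_j$ gives $a_j<1$ and $c_j\le2\sqrt{b_j}$. Hence
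$2\sqrt{b_j}=4b_j/(2\sqrt{b_j})\le4b_j/a_j=4\rho$.
\end{proof}

\begin{remark}[\sc\small Source of the improvement]
After a linear change of variables, $Q_j$ is proportional to the squared norm in
the complex eigenbasis of \cite{cedef}. That analysis pairs the damping of the
slowest mode with the gains of the fastest one. We divide by each mode's own
damping $a_j$ before adding the modes. By \eqref{Q2}, the compression error then
has gain of order $b_j/a_j=\rho$ in every mode.
\end{remark}

\subsection{Intermediate bounds}
From now on Assumptions \ref{as:W}--\ref{as:C} and \eqref{cond} hold, and
$K\ge1$ is fixed. We treat both theorems at once through the factor
$\omega\define1-\mu\tau/2$. \emph{For Theorem~\ref{thm:ncvx}, take $\mu=0$ and
$\omega=1$.} In both cases $\|\nabla f\|^2\ge2\mu\tilde f$ and
$\mu\tau\le\eta\delta/4$. Also $\mu\tau\le\tau L\le a/40<1$.

For a random sequence $\bz$, define the $L^2$ norm
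\[
\|\bz\|_K^2\define\sum_{k=0}^{K-1}\omega^{K-1-k}\,\Ex\|\bz^k\|^2,
\qquad\text{and let}\quad\Omega\define\sum_{k=0}^{K-1}\omega^k .
\]
We will use the telescoping identity
\begin{equation}\label{tel}
\sum_{k=0}^{K-1}\omega^{K-1-k}(t_{k+1}-\omega t_k)=t_K-\omega^Kt_0 .
\end{equation}
The proof compares four numbers,
\[
G\define\|\nabla f(\bar u)\|_K,\qquad X\define\|\bx-\bar u\|_K,\qquad
E\define\beta\|\be\|_K,\qquad S\define\beta\|\bs\|_K .
\]
Put $\sigma_K\define\sigma\sqrt\Omega$ and
$\varsigma_K\define\omega^{K/2}\varsigma_0$. Smoothness,
Assumption~\ref{as:noise}, and \eqref{ubar} give
\begin{equation}\label{inputs}
\|\bd\|_K\le LX,\qquad \|\bv\|_K\le\sigma_K,\qquad
\|\br\|_K\le\tau L\big(G+LX+\sigma_K/\sqrt N\big).
\end{equation}

\begin{lemma}[\sc\small Centroid descent]\label{lem:descent}
$\displaystyle\Ex\tilde f(\bar u^K)+\frac\tau4G^2\le\omega^K\tilde f(x^0)
+\frac\tau2L^2X^2+\frac{\tau^2L\sigma_K^2}{2N}$.
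\end{lemma}
\begin{proof}
Write $g=\nabla f(\bar u^k)$. By \eqref{ubar}, smoothness, and $\tau L\le1$,
\begin{align*}
\Ex[\tilde f(\bar u^{k+1})\mid\cF^k]
&\le\tilde f(\bar u^k)-\tau\langle g,g+\bar d^k\rangle
+\frac\tau2\|g+\bar d^k\|^2+\frac{\tau^2L\sigma^2}{2N}\\
&=\tilde f(\bar u^k)-\frac\tau2\|g\|^2+\frac\tau2\|\bar d^k\|^2
+\frac{\tau^2L\sigma^2}{2N}.
\end{align*}
Now use $\tilde f(\bar u^k)-\frac\tau4\|g\|^2\le\omega\tilde f(\bar u^k)$, take
expectations, and apply \eqref{tel} and \eqref{inputs}.
\end{proof}

\begin{lemma}[\sc\small Average deviation]\label{lem:dev}
There is a finite number $Z\ge0$ such that
\begin{align}
\sqrt b\,X&\le Z,\label{ZX}\\
S&\le Z+\tau(G+LX+\sigma_K),\label{ZS}\\
Z&\le\frac{2\tau\varsigma_K}{\sqrt{\nu a}}+3\tau\sigma_K\sqrt{\frac\rho\nu}
+\frac{9\rho E}{\sqrt\nu}
+5\epsilon_1\Big[Z+\tau\Big(G+LX+\frac{\sigma_K}{\sqrt N}\Big)\Big].\label{ZZ}
\end{align}
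\end{lemma}
\begin{proof}
Define
\[
R^2\define\sum_j\sum_{k=0}^{K-1}\omega^{K-1-k}\,\Ex Q_j(z_j^k),\qquad
Z\define\frac{R+4\rho E}{\sqrt\nu}.
\]
By \eqref{Q3},
\[
\sqrt b\,\|\tilde\bu\|_K\le R/\sqrt\nu,\qquad
\|(\theta+\beta)\bH\tilde\bu+\bp\|_K\le R/\sqrt\nu .
\]
By \eqref{size}, $\sqrt b\le2\rho$ and $\|(\theta+\beta)\bH\|\le4\rho$. The
triangle inequality applied to
$\bx^k-\bar u^k=(\bI-\bH)(\tilde\bu^k-\beta\be^k)$ now gives \eqref{ZX}. Applied
to \eqref{u}, together with \eqref{inputs}, it gives \eqref{ZS}.

It remains to bound $R$. The form $Q_j$ is positive definite and $a_j<1$, so
convexity gives
\[
Q_j(z+\zeta)\le\frac{Q_j(z)}{1-a_j/2}+\frac{2}{a_j}Q_j(\zeta).
\]
Apply this to \eqref{mode} with $\zeta=\zeta_j^k$ and with $z$ the sum of the
other two terms. Since $v_{[j]}^k$ has mean zero given $\cF^k$,
\eqref{Q1}--\eqref{Q2} give
$\Ex Q_j(z)=(1-a_j)\Ex Q_j(z_j^k)+b_j\tau^2\Ex(v_{[j]}^k)^2$. No independence
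between $\zeta_j^k$ and the noise is needed. Next,
\[
\frac{1-a_j}{1-a_j/2}\le1-\frac{a_j}2\le\omega-\frac{a_j}3,
\]
because $1-\omega\le a/80$. Bounding $Q_j(\zeta_j^k)$ by three times the sum of
the energies \eqref{Q2} of its three terms, we obtain
\begin{multline*}
\Ex Q_j(z_j^{k+1})\le\Big(\omega-\frac{a_j}3\Big)\Ex Q_j(z_j^k)
+2b_j\tau^2\Ex(v_{[j]}^k)^2\\
+\frac6{a_j}\Ex\Big[b_j^2(\beta e_{[j]}^k)^2+b_j\tau^2(d_{[j]}^k)^2
+\tau^2(r_{[j]}^k)^2\Big].
\end{multline*}
Sum over $k$ by \eqref{tel}, drop the nonnegative final energy, and multiply by
$3/a_j$. Then sum over $j$, using $b_j/a_j=\rho$, $a_j\ge a$,
$b_j/a_j^2\le b/a^2$, and $\sum_jQ_j(z_j^0)=\tau^2\varsigma_0^2$. The result is
\[
R^2\le\frac{3\tau^2\varsigma_K^2}a+6\rho\tau^2\sigma_K^2
+18\Big(\rho^2E^2+\frac{b\tau^2}{a^2}\|\bd\|_K^2
+\frac{\tau^2}{a^2}\|\br\|_K^2\Big).
\]
Taking square roots and inserting \eqref{inputs} gives
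\[
R\le\frac{2\tau\varsigma_K}{\sqrt a}+3\tau\sigma_K\sqrt\rho+5\rho E
+\frac{5\tau L}a\Big[\sqrt b\,X
+\tau\Big(G+LX+\frac{\sigma_K}{\sqrt N}\Big)\Big].
\]
Add $4\rho E$, divide by $\sqrt\nu$, and use \eqref{ZX} to get \eqref{ZZ}.
\end{proof}

\begin{lemma}[\sc\small Error feedback]\label{lem:ef}
$\displaystyle E\le\frac{3\sqrt{1-\delta}}{\eta\delta}\,S$.
\end{lemma}
\begin{proof}
Write $\be^{k+1}=(1-\eta)\be^k+(\bs^k+\eta\be^k-\bq^k)$. Conditioning on $\cF^k$
and the current samples, Assumption~\ref{as:C} gives
$\|\bs+\eta\be-\bq\|_K\le\sqrt{1-\delta}\,\|\bs+\eta\be\|_K$. Since $\be^0=0$,
\eqref{tel} shows that the sequence $(\be^{k+1})_k$ has norm at least
$\sqrt\omega\,\|\be\|_K\ge\omega\|\be\|_K$. Therefore
\[
\Big(1-\frac{\eta\delta}8\Big)E\le\omega E
\le(1-\eta)E+\sqrt{1-\delta}\,(S+\eta E)
\le\Big(1-\frac{\eta\delta}2\Big)E+\sqrt{1-\delta}\,S,
\]
and the claim follows by rearranging.
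\end{proof}

\section{Nonconvex proof}\label{app:ncvx}

\begin{proposition}[\sc\small Closing the loop]\label{prop}
For an absolute constant $C$,
\begin{equation}\label{master}
\Ex\tilde f(\bar u^K)+\frac\tau8G^2\le
\omega^K\big(\tilde f(x^0)+C\tau^3\widetilde\Psi_2\big)
+C\tau\Omega\big(\tau\Psi_1+\tau^2\Psi_2+\tau^4\Psi_3\big).
\end{equation}
\end{proposition}
\begin{proof}
Lemma~\ref{lem:ef} gives $9\rho E/\sqrt\nu\le27\epsilon_2S$. Insert this and
\eqref{ZS} into \eqref{ZZ}. Since $27\epsilon_2+5\epsilon_1\le\frac12$ by
\eqref{cond},
\[
Z\le\tfrac12\big[Z+\tau(G+LX)\big]+\tau\Lambda,\qquad
\Lambda\define\frac{2\varsigma_K}{\sqrt{\nu a}}
+\sigma_K\Big(3\sqrt{\frac\rho\nu}+27\epsilon_2
+\frac{5\epsilon_1}{\sqrt N}\Big).
\]
Thus $Z\le\tau(G+LX+2\Lambda)$, and \eqref{ZX} gives
$LX\le(\tau L/\sqrt b)(G+LX+2\Lambda)$. By \eqref{size},
$\tau L/\sqrt b\le2\tau L/a\le1/20$. Hence
\[
LX\le\frac G4+\frac{3\tau L}{\sqrt b}\Lambda,\qquad\text{so}\qquad
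L^2X^2\le\frac{G^2}8+\frac{18\tau^2L^2}b\Lambda^2 .
\]
The definitions of $\rho$ and $\epsilon_1$, and \eqref{Psi}, give
\[
\frac{L^2\Lambda^2}b\lesssim\frac{L^2\varsigma_K^2}{\nu ab}
+L^2\sigma_K^2\Big(\frac1{\nu a}+\frac{\epsilon_2^2}b
+\frac{\tau^2L^2}{N\nu a^2b}\Big)
=\omega^K\widetilde\Psi_2+\Omega(\Psi_2+\tau^2\Psi_3).
\]
Substituting into Lemma~\ref{lem:descent} proves \eqref{master}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ncvx}}
With $\mu=0$ we have $\omega=1$, $\Omega=K$, and
$G^2=\sum_{k<K}\Ex\|\nabla f(\bar u^k)\|^2$. Drop the nonnegative first term of
\eqref{master} and divide by $\tau K/8$.\qed

\subsection{Proof of Corollary~\ref{cor:rate}}
Under \eqref{choice}, $\nu\ge1-\frac12(121/120)^2\ge0.49$. Hence
$\epsilon_1\le120/4900<1/40$ and $\epsilon_2\le1/84$, so \eqref{cond} holds.
Moreover $a=\delta\Dl/120$ and $b=\delta^2\Dl/120^2$, so
\begin{equation}\label{scaled}
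\Psi_2+\tau^2\Psi_3=\frac{L^2\sigma^2}b
\Big(\frac\rho\nu+\epsilon_2^2+\frac{\epsilon_1^2}N\Big)
\lesssim\frac{L^2\sigma^2}{\delta^2\Dl},\qquad
\widetilde\Psi_2\lesssim\frac{L^2\varsigma_0^2}{\delta^3\Dl^2}.
\end{equation}
Reading division by zero as $+\infty$, take
\[
\tau=\min\Big\{\Big(\frac{NF_0}{L\sigma^2K}\Big)^{1/2},\
\Big(\frac{\delta^2\Dl F_0}{L^2\sigma^2K}\Big)^{1/3},\
\Big(\frac{\delta^3\Dl^2F_0}{L^2\varsigma_0^2}\Big)^{1/3},\ \bar\tau\Big\}.
\]
Every term of \eqref{main} is then $\lesssim F_0/(\tau K)$. The four possible
values of $F_0/(\tau K)$ are, up to constants, the four terms of \eqref{rate}.
The last three are of order at most the first once $K$ exceeds, respectively,
$N^3/(\delta^4\Dl^2)$, $N/(\delta^2\Dl^{4/3})$, and $N/(\delta^2\Dl^2)$. The
first threshold has the largest order.\qed

\section{P\L\ convergence proof}\label{app:pl}

\subsection{Proof of Theorem~\ref{thm:pl}}
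Drop $G^2$ from \eqref{master}, and use $\omega^K\le e^{-\mu\tau K/2}$ and
$\tau\Omega\le2/\mu$.\qed

\subsection{Proof of Corollary~\ref{cor:pl}}
The parameters \eqref{choice} satisfy \eqref{cond}, as shown above, and
$\mu\tau\le L\bar\tau\le\delta/4$. We have $e^{-\mu\tau K/2}=(NK)^{-2}$, and
\eqref{scaled} gives $\tau^3\widetilde\Psi_2\lesssim\varsigma_0^2/L$.
Substituting these facts and \eqref{scaled} into \eqref{mainPL} proves
\eqref{ratePL}. The requirement $\tau\le\bar\tau$ holds after
$\widetilde\cO(1/(\delta\Dl))$ iterations, and the first term of \eqref{ratePL}
dominates after $\widetilde\cO(N/(\delta^2\Dl))$ iterations.\qed

\end{document}
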